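# Minimal and complementably minimal asymptotic $\ell_p$ spaces that do not contain $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dilworth, Ferenczi, Kutzarova and Odell proved that a minimal strongly asymptotic $\ell_p$ space, $p<\infty$, embeds into $\ell_p$, and that a complementably minimal one is isomorphic to $\ell_p$. They asked whether the first statement holds for all asymptotic $\ell_p$ spaces. We show that both statements then fail, for every $p$, even if the strong hypothesis is relaxed only by a one-sided factor $n^\varepsilon$. We also prove that the mixed Tsirelson spaces $T[(\mathcal S_n,\vartheta_n)]$ with $\sup\vartheta_n^{1/n}=1$, including the Argyros–Deliyanni space, are minimal.

## 1. Introduction

Spaces are real, and subspaces are closed and infinite-dimensional. A space is *minimal* if it embeds into each of its subspaces, and *complementably minimal* if it embeds complementably into each of them.

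A basis is *asymptotic $\ell_p$* if there are $C$ and $f$ such that any $n$ successive normalized vectors supported beyond $f(n)$ are $C$-equivalent to the basis of $\ell_p^n$. It is *strongly asymptotic $\ell_p$* if the same holds for disjointly supported vectors.

### Known results

**Theorem** (Dilworth–Ferenczi–Kutzarova–Odell [DFKO]). *Let $X$ have a strongly asymptotic $\ell_p$ basis. If $X$ is minimal and $p<\infty$, then $X$ embeds into $\ell_p$. If $X$ is minimal and $2\le p<\infty$, or if $X$ is complementably minimal, then the basis is equivalent to that of $\ell_p$ ($c_0$ if $p=\infty$).*

Question 2 of [DFKO] asks whether, for $p<\infty$, there is a minimal asymptotic $\ell_p$ space that does not embed into $\ell_p$. The authors single out the Argyros–Deliyanni space $X_u$ [AD] as an undecided case.

Ferenczi and Rosendal [FR] strengthened the conclusion under the same hypothesis: for $p<\infty$, a strongly asymptotic $\ell_p$ space not containing $\ell_p$ is tight with constants.

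For $T[(\mathcal S_n,\vartheta_n)]$ with $\sup\vartheta_n^{1/n}=1$, Manoussakis [M] showed that every block subspace contains a complemented copy of the span of a *subsequence* of the basis. Extensions appear in [LeT, KLMT, MP]. Whether these spaces contain any minimal subspace is recorded as open in [KLMT].

Schlumprecht's space and its superreflexive versions are complementably minimal [AS, CKKM], but they are not asymptotic $\ell_p$. I know of no earlier answer to the questions above.

### New results

**Theorem A.** *Let $(\vartheta_n)$ be a null sequence in $[0,1)$ with $\sup_n\vartheta_n^{1/n}=1$. Then $T[(\mathcal S_n,\vartheta_n)]$ is minimal. For every $1\le p<\infty$, its $p$-convexification is a reflexive minimal asymptotic $\ell_p$ space that does not contain $\ell_p$.*

This covers the lacunary spaces $T[(\mathcal S_{k_j},1/m_j)]$ with $m_j\to\infty$ and $(\log m_j)/k_j\to0$, such as $X_u$.

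For vectors $z_1,\dots,z_n$, let $\sigma_p$ denote the $\ell_p$ norm of $(\|z_i\|)_{i\le n}$.

**Theorem B.** *Let $1\le p\le\infty$ and $\varepsilon>0$. There is a reflexive, complementably minimal space with a $1$-unconditional asymptotic $\ell_p$ basis that contains no $\ell_r$ and no $c_0$. It is superreflexive if $1<p<\infty$. It can be chosen to satisfy either one of the following, for all $n$ and all disjointly supported $z_1,\dots,z_n$:*
$$n^{-\varepsilon}\sigma_p\le\Big\|\sum z_i\Big\|\le\sigma_p\quad(\text{if }p<\infty),\qquad\quad \sigma_p\le\Big\|\sum z_i\Big\|\le n^{\varepsilon}\sigma_p\quad(\text{if }p>1).$$
*When $n\le z_1<\dots<z_n$, the factor $n^{\pm\varepsilon}$ can be replaced by $2^{\pm\varepsilon}$.*

This turns the theorem of [DFKO] into an equivalence. For $s,t\ge0$, let $\mathcal C_p(s,t)$ be the class of spaces with an unconditional asymptotic $\ell_p$ basis for which there are $C$ and $f$ with
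$$C^{-1}n^{-s}\sigma_p\le\Big\|\sum_{i\le n} z_i\Big\|\le Cn^t\sigma_p$$
for all disjoint vectors supported beyond $f(n)$.

**Corollary C.** *For $1<p<\infty$ the following are equivalent:*

1. *every minimal space in $\mathcal C_p(s,t)$ embeds into $\ell_p$;*
2. *every complementably minimal space in $\mathcal C_p(s,t)$ is isomorphic to $\ell_p$;*
3. *$s=t=0$.*

*For $p=1$, both 1 and 2 are equivalent to $s=0$. For $p=\infty$, statement 2 (with $c_0$) is equivalent to $t=0$.*

Sufficiency is [DFKO], and necessity is Theorem B. I do not decide what happens when $n^\varepsilon$ is replaced by an unbounded subpolynomial function.

### Method and credits

The minimality of $T^*$ [CJT] rests on a blocking principle and on the universality of the spaces $\ell_\infty^n$. Our substitute for the blocking principle is Lemma 2: a block interacts with the others only through finitely many of its Schreier norms. We then copy finite-dimensional pieces of the space while preserving all of these norms at once.

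Lemmas 1–3 develop Schlumprecht's technique of rapidly increasing sequences; compare [M, LeT, KLMT]. Interlaced averages were used to produce $\ell_\infty^n$ in [ADKM, KL]. Lemma 5 uses James's blocking argument and is known for mixed Tsirelson spaces [M, MP]. The use of interpolation follows [CKKM].

## 2. A class of norms and a comparison lemma

Write $|x|_p$ for the $\ell_p$ norm, $Ex$ for the restriction of $x$ to $E$, and $P_k$ for restriction to $[k,\infty)$. Products and powers of vectors are taken coordinatewise. A *lattice norm* is a $1$-unconditional norm on $c_{00}$ in which each $e_i$ has norm one.

The family $\mathcal S_0$ consists of the sets with at most one element. The family $\mathcal S_{l+1}$ consists of the unions $F_1\cup\dots\cup F_k$ with $k\le F_1<\dots<F_k$ and $F_r\in\mathcal S_l$. These families are increasing, hereditary and spreading. The members of $\mathcal S_{l+m}$ are exactly the unions of successive $\mathcal S_m$-sets whose minima form an $\mathcal S_l$-set. Successive sets are *$\mathcal S_l$-admissible* if their minima form an $\mathcal S_l$-set.

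For a lattice norm $\nu$, put $\nu_0=\nu$ and
$$\nu_{k,l}(x)=\max_{E_1<\dots<E_k}\sum_{r\le k}\nu_l(E_rx),\qquad \nu_{l+1}(x)=\sup_k\nu_{k,l}(P_kx),$$
where the $E_r$ are intervals. Thus $\nu_l(x)$ is the maximum of $\sum\nu(E_rx)$ over $\mathcal S_l$-admissible families.

Let $\gamma_j=(\gamma_j(d))_{d\ge1}$, $j\in\mathbb N$, be finitely supported nonnegative sequences such that
$$\rho:=\sup_j|\gamma_j|_1<1,\qquad |\gamma_j|_1\to0,\qquad \sup_{j,d}\gamma_j(d)^{1/d}=1. \tag{G}$$
Define
$$\Phi\nu(x)=\max\Big\{|x|_\infty,\ \sup_{j,k}\sum_d\gamma_j(d)\,\nu_{k,d-1}(P_kx)\Big\}.$$
Starting from $|\cdot|_\infty$, the iterates of $\Phi$ increase and are bounded by $|\cdot|_1$. Their limit $\|\cdot\|$ is a lattice norm fixed by $\Phi$. Let $X$ be the completion. The choice $\gamma_j=\vartheta_j\delta_j$, where $\delta_j$ is the $j$th unit sequence, gives $T[(\mathcal S_n,\vartheta_n)]$.

Put $\kappa=1/\sup_{j,d}\gamma_j(d)$. Induction on $l$ gives
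$$\gamma_j(d)\|x\|_{l+d}\le\|x\|_l,\qquad \|x\|_l\le\|x\|_{l+1}\le\kappa\|x\|_l. \tag{1}$$
Also $\|x\|_{k,l}\le\|x\|_{l+1}$ whenever $k\le\min\operatorname{supp}x$.

Let $\lambda(q)$ be the least positive integer that bounds the supports of all $\gamma_j$ with $|\gamma_j|_1>2^{-q}/q$. This is a finite nondecreasing function of $q$.

In the next two lemmas $1\le q_0<q_1<\cdots$ are integers, $A$ is a nonempty finite interval of positive integers, and $y_A=\sum_{n\in A}y_n$.

**Lemma 1.** *Let $y_n$ be supported in $(q_{n-1},q_n]$, and let $\nu\le\|\cdot\|$ be a lattice norm. Fix $A,j,k,l$. In (a) and (b), $B$ denotes $A\cap(c,\infty)$.*

*(a) There is $c\in A$ with*
$$\nu_{k,l}(P_ky_A)\le\|y_c\|_{l+1}+\nu_{k,l}(y_B),$$
*and $k\le q_c$ if $B\neq\emptyset$.*

*(b) There is $c\in A$ with*
$$\sum_d\gamma_j(d)\nu_{k,d-1}(P_ky_A)\le\sum_{n\in A,\,n<c}2^{-n}\|y_n\|+\|y_c\|+\sum_d\gamma_j(d)\nu_{k,d-1}(y_B),$$
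*and, if $B\ne\emptyset$, with $k\le q_c$ and $\operatorname{supp}\gamma_j\subset[1,\lambda(q_c)]$.*

*(c) $A$ can be partitioned into at most $k$ intervals $A_r$ and a set $C$ with $|C|\le k$ so that*
$$\nu_{k,l}(y_A)\le\sum_r\nu_l(y_{A_r})+\sum_{n\in C}\|y_n\|_{k,l}.$$

*Proof.* In (a), take the least $c\in A$ with $q_c\ge k$. In (b), take the least $c\in A$ with both $q_c\ge k$ and $|\gamma_j|_1>2^{-q_c}/q_c$. In either case take $c=\max A$ if there is no such index. Now use the triangle inequality. In (b), a term with $n<c$ either vanishes under $P_k$ or contributes at most $|\gamma_j|_1|y_n|_1\le2^{-q_n}\|y_n\|$.

For (c), enlarge optimal intervals $E_1<\dots<E_k$ so that they cover $[1,q_{\max A}]$. Let $A_r=\{n\in A:(q_{n-1},q_n]\subset E_r\}$, and let $C$ consist of the remaining indices. ∎

**Lemma 2 (comparison).** *Let $x_n,y_n$ be supported in $(3q_{n-1},q_n]$, and suppose that $\|y_n\|_l\le\|x_n\|_l$ for $0\le l\le\lambda(q_{n-1})$. Then $\|y_A\|\le3\kappa\|x_A\|$ for every $A$.*

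*Proof.* Replace $x_n$ by $\kappa x_n$. Then $\|y_n\|_{l+1}\le\|x_n\|_l$ for $l\le\lambda(q_{n-1})$, and we must prove $\|y_A\|\le3\|x_A\|$.

Put $\epsilon(A)=\sum_{n\in A}2^{-n}\|x_n\|\le\|x_A\|$. For a lattice norm $\nu\le\|\cdot\|$ consider the statement
$$\nu_l(y_A)\le\|x_A\|_{2,l}+\epsilon(A)\quad\text{for all $A$ with }l\le\lambda(q_{\min A-1}). \tag{$H_l$}$$

Assume $(H_l)$. Let $B$ be an interval with $\min B=c+1$, and let $k\le q_c$ and $l\le\lambda(q_c)$. Apply Lemma 1(c) to $B$. Use $(H_l)$ on the intervals, and use $\|y_n\|_{k,l}\le\|y_n\|_{l+1}\le\|x_n\|_l$ on the exceptional indices. This produces at most $3k$ successive pieces of $x_B$. Since $x_B=P_{3k}x_B$, we obtain
$$\nu_{k,l}(y_B)\le\|P_{3k}x_B\|_{3k,l}+\epsilon(B). \tag{2}$$

If $l+1\le\lambda(q_{\min A-1})$, then Lemma 1(a) and (2) give
$$\nu_{k,l}(P_ky_A)\le\|x_c\|_{l+1}+\|x_B\|_{l+1}+\epsilon(B)\le\|x_A\|_{2,l+1}+\epsilon(A).$$
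So $(H_l)$ implies $(H_{l+1})$.

Hence, if $\nu$ satisfies $(H_0)$, then (2) is available for all $l\le\lambda(q_c)$. Lemma 1(b) then gives
$$\sum_d\gamma_j(d)\nu_{k,d-1}(P_ky_A)\le\epsilon(A)+\|x_c\|+\sum_d\gamma_j(d)\|P_{3k}x_B\|_{3k,d-1}\le\epsilon(A)+\|x_c\|+\|x_B\|.$$
The norm $|\cdot|_\infty$ satisfies $(H_0)$, so this shows that $\Phi\nu$ satisfies $(H_0)$ too. Therefore all the iterates defining $\|\cdot\|$ satisfy $(H_0)$, and so does their limit. ∎

## 3. Averages and trees

A *system* is a uniformly bounded sequence of nonzero linear maps $U_r:\mathbb R^N\to(c_{00},\|\cdot\|)$ whose ranges have successive supports. Its *type* is the sequence of seminorms
$$w_l(a)=\sup_k\limsup_r\|U_ra\|_{k,l}\le\kappa^{l+1}\sup_r\|U_ra\|.$$
For fixed $k,l$, the functions $a\mapsto\|U_ra\|_{k,l}$ are uniformly Lipschitz. Using a finite net, we see that for all $k,l$ and $\epsilon>0$, every sufficiently large $r$ satisfies
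$$\|U_ra\|_{k,l}\le w_l(a)+\epsilon|a|_\infty\qquad(a\in\mathbb R^N). \tag{3}$$

**Lemma 3 (averaging).** *Given a system, there are successive sets $F_s$ with $|F_s|=s\le\min F_s$ such that the type $w'$ of $U'_s=\frac1s\sum_{r\in F_s}U_r$ satisfies*
$$w'_{l+1}\le w_l,\qquad w'_0\le\sup_j\sum_d\gamma_j(d)w_{d-1}.$$
*Moreover $\|U'_sa\|_{l+1}\ge\min_{r\in F_s}\|U_ra\|_l$.*

*Proof.* Assume $\|U_ra\|\le|a|_\infty$. Pass to a subsequence such that $U_r$ is supported in $(q_{r-1},q_r]$ and satisfies (3) with $\epsilon=2^{-r}$ for all $k\le q_{r-1}$ and $l\le\max(r,\lambda(q_{r-1}))$.

Fix $a$ with $|a|_\infty\le1$. Put $y_r=U_ra$, and let $v_l$ be the asserted bound for $w'_l(a)$. Apply Lemma 1(a) if $l\ge1$ and Lemma 1(b) if $l=0$, and use the triangle inequality on $y_B$. This gives
$$\|y_A\|_l\le|A|v_l+\kappa^l+1\qquad(\min A\ge l).$$
By Lemma 1(c), for the same $A$,
$$\|y_A\|_{k,l}\le|A|v_l+k(\kappa^l+1)+k^2\kappa^l.$$
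Take for $F_s$ successive intervals of length $s$ in the subsequence, with $\min F_s\ge s$, and divide by $s$. The last assertion follows from the definition of $\|\cdot\|_{l+1}$. ∎

For a sequence $b=(b_d)_{d\ge0}$, write $b(l,m]=b_{l+1}+\dots+b_m$ and $b[0,l]=b_0+\dots+b_l$. If $b\ge0$, call a nonnegative sequence $(V_l)_{l\ge0}$ a *majorant* for $b$ if
$$V_l\ge\sum_d\gamma_j(d)\big(b(l,l+d]+V_{l+d}\big)\qquad\text{for all }j,l. \tag{4}$$

**Lemma 4 (trees).** *Let $M\subset\mathbb N$ be infinite and $h\ge0$. There is a system each of whose members has the form $b\mapsto\sum_{d=0}^hb_dz_d$, with $z_0,\dots,z_h$ disjointly supported probability vectors in $c_{00}(M)$, and which has the following properties.*

*(i) For each member, the functionals $z_d^*(x)=\sum_{i\in\operatorname{supp}z_d}x(i)$ satisfy*
$$|z_d^*(x)|\le\|x\|_d,\qquad\sum_{d=1}^{h-l}\gamma_j(d)|z^*_{l+d}(x)|\le\|x\|_l\quad(j\ge1,\ 0\le l<h).$$

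*(ii) If $b\ge0$ is supported in $[0,h]$ and $V$ is a majorant for $b$, then $w_l(b)\le b[0,l]+V_l$ for all $l$.*

*Proof.* For $h=0$, use the unit vectors indexed by $M$.

Given the system for $h$, average it by Lemma 3 and put $z_{d+1}=\frac1s\sum_{r\in F_s}z_d^r$. Pass to a subsequence so that a point of $M$ lies between any two consecutive members. For each member, let $z_0$ be the unit vector at the next point of $M$.

For (i), let $E_r$, $r\in F_s$, be the intervals spanned by the averaged members. Then
$$|z_d^*(x)|\le\sum_r\|E_rx\|_{d-1}\le\|P_sx\|_{s,d-1}\qquad(d\ge1).$$
This gives the first inequality, and the second one for $l=0$. For $l\ge1$, the induction hypothesis bounds the sum by $\sum_r\|E_rx\|_{l-1}\le\|x\|_l$.

For (ii), note that $(V_{l+1})_l$ is a majorant for $(b_{d+1})_d$. Before averaging, the type of this shifted vector at level $l$ is therefore at most $b(0,l+1]+V_{l+1}$. After averaging it is at most $b(0,l]+V_l$; for $l=0$ this uses (4). The term $b_0z_0$ adds at most $b_0$. ∎

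Define
$$\theta_m=1\quad(m\le0),\qquad\theta_m=\sup_j\sum_d\gamma_j(d)\theta_{m-d}\quad(m\ge1). \tag{5}$$
This sequence is positive and nonincreasing. For each $\epsilon>0$, only finitely many $j$ have $|\gamma_j|_1>\epsilon$, so the limit satisfies $\theta_\infty\le\max(\epsilon,\rho\theta_\infty)$. Thus $\theta_m\to0$.

The sequence $V_l=\theta_{h-l}\mathbf 1_{l<h}$ is a majorant for $\delta_h$. By Lemma 4,
$$\text{every infinite $M$ supports probability vectors of arbitrarily small norm.} \tag{6}$$

## 4. The spaces $Z$ and their block subspaces

Fix $1\le p<\infty$, $0<\alpha\le1/p$ and $\beta=1/p-\alpha$. Let $p'$ be the conjugate exponent. Let $Z$ be the completion of $c_{00}$ under the Calderón product norm
$$\|z\|_Z=\inf\{\|x\|^\alpha|v|_1^\beta:\ x,v\ge0,\ |z|\le x^\alpha v^\beta\},$$
with the convention $0^0=1$. For $\beta=0$, this is the $p$-convexification of $X$.

By rescaling and compactness, $\|z\|_Z\le t$ if and only if there is such a pair supported in $\operatorname{supp}z$ with $\|x\|,|v|_1\le t^p$. Concavity of $(s,t)\mapsto s^\alpha t^\beta$ then shows that $\|\cdot\|_Z$ is a lattice norm. Write $Z_M$ for the closed span of $(e_i)_{i\in M}$.

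Let $A_1,\dots,A_n$ be disjoint sets such that $\sum\|A_ix\|\le K\|x\|$ for all $x$. For vectors $z_i$ and functionals $z_i^*$ supported in $A_i$,
$$K^{-\alpha}\sigma_p\le\Big\|\sum z_i\Big\|_Z\le\sigma_p,\qquad\sigma_{p'}\le\Big\|\sum z^*_i\Big\|_{Z^*}\le K^\alpha\sigma_{p'}. \tag{7}$$
The first upper bound follows by adding optimal pairs for the $z_i$. If $(x,v)$ is a pair for $\sum z_i$, then Hölder's inequality gives
$$\sum\|z_i\|_Z^p\le\Big(\sum\|A_ix\|\Big)^{\alpha p}|v|_1^{\beta p},$$
which is the first lower bound. The other two bounds follow by duality.

We may always take $K=n$. We may take $K=\kappa$ if $n\le A_1<\dots<A_n$, and $K=1/\gamma_j(d)$ if the sets are $\mathcal S_d$-admissible. In particular, $Z$ is asymptotic $\ell_p$.

**Lemma 5.** *Let $Y$ be spanned by a block sequence of $(e_i)$ in $Z$, or of $(e_i^*)$ in $Z^*$. There are an infinite set $M$ and bounded operators $J:Z_M\to Z$ and $Q:Z\to Z_M$ with $QJ=\mathrm{Id}$ such that, for all $m\in M$, $Je_m\in Y$ in the first case and $Q^*e_m^*\in Y$ in the second.*

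*Proof.* Let $L\ge1$. Call a finitely supported pair $(z,z^*)$ *$L$-good* if
$$z^*(z)=1,\qquad\|z^*\|_{Z^*}\le2,\qquad|z|\le u^\alpha v^\beta\ \text{ with }\ \|u\|_L\le2\kappa,\ |v|_1\le1.$$
We first find $L$-good pairs, supported arbitrarily far out, whose relevant entry lies in $Y$.

Take far-out normalized block sequences $(z_r)$ and $(z_r^*)$ with $z_r^*(z_r)=1$. Choose the relevant one in $Y$, and each term of the other within the support of its partner. Write $|z_r|\le x_r^\alpha v_r^\beta$ with $\|x_r\|,|v_r|_1\le1$ and supports in $\operatorname{supp}z_r$.

The system given by $(x_r)$ has $w_0(1)\le\kappa$. Apply Lemma 3 to it $L$ times and discard finitely many terms. We obtain successive sets $F_s\in\mathcal S_L$ and convex coefficients $(\mu_r)_{r\in F_s}$ with $\|\sum_{F_s}\mu_rx_r\|_L\le2\kappa$. Put
$$y_s=\sum_{F_s}\mu_r^{1/p}z_r,\qquad y_s^*=\sum_{F_s}\mu_r^{1/p'}z_r^*.$$
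Then $y_s^*(y_s)=1$ and $|y_s|\le(\sum\mu_rx_r)^\alpha(\sum\mu_rv_r)^\beta$.

In the first case we have a good pair, by Hahn–Banach, as soon as some $\|y_s\|_Z\ge1/2$. In the second case we have one as soon as some $\|y_s^*\|_{Z^*}\le2$. Otherwise, normalize $(y_s)$, respectively $(y_s^*)$, and repeat.

After $m$ failures there is $F\in\mathcal S_{mL}$ and either a normalized vector $\sum_Fc_rz_r$ with $|c|_p\ge2^m$, or a normalized functional $\sum_Fc_rz_r^*$ with $|c|_{p'}\le2^{-m}$. By (7), $\gamma_j(d)\le2^{-m}$ for all $j$ and all $d\ge mL$. If this held for every $m$, then together with $\gamma_j(d)\le\rho$ it would contradict (G). So the procedure succeeds.

Now put $q_0=1$. Choose inductively $\lambda(q_{n-1})$-good pairs $(z_n,z_n^*)$, with relevant entry in $Y$ and with witnesses $u_n,v_n$, all supported in $E_n=(3q_{n-1},q_n]$. Put
$$M=\{q_n:n\ge1\},\qquad Je_{q_n}=z_n,\qquad Qz=\sum z_n^*(z)e_{q_n}.$$
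If $|z|\le x^\alpha v^\beta$, with $z\in Z_M$ in the first inequality, then
$$|Jz|\le\Big(\sum x(q_n)u_n\Big)^\alpha\Big(\sum v(q_n)v_n\Big)^\beta,\qquad|Qz|\le2\Big(\sum\|E_nx\|e_{q_n}\Big)^\alpha\Big(\sum|E_nv|_1e_{q_n}\Big)^\beta.$$
Lemma 2 gives $\|\sum x(q_n)u_n\|\le6\kappa^2\|x\|$ and $\|\sum\|E_nx\|e_{q_n}\|\le3\kappa\|x\|$. Hence $J$ and $Q$ are bounded. ∎

By the usual perturbation argument, every subspace of $Z$ contains the image of a block subspace under an automorphism of $Z$. Lemma 5 therefore shows:
$$\text{if $Z$ embeds (complementably) into every $Z_M$, then $Z$ is (complementably) minimal.} \tag{8}$$

**Lemma 6.** *If $Z$ is minimal, then it contains no $\ell_r$ and no $c_0$, and it is reflexive.*

*Proof.* Since $Z$ is asymptotic $\ell_p$, only $\ell_p$ could embed into it. If it did, then $Z$ would embed into $\ell_p$, so some subsequence $(e_i)_{i\in M}$ would be equivalent to the $\ell_p$ basis. But $\|\mu^{1/p}\|_Z\le\|\mu\|^\alpha$ for every probability vector $\mu$, which contradicts (6). Reflexivity follows from James's theorem on unconditional bases. ∎

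## 5. Proof of Theorem A

In this section $\gamma_j=\vartheta_j\delta_j$ and $\beta=0$. Then $\theta_m$ is the supremum of the products $\vartheta_{d_1}\cdots\vartheta_{d_n}$ with $\sum d_i\ge m$. With (1), this gives
$$\vartheta_d\le\theta_d,\qquad\theta_m\theta_{m'}\le\theta_{m+m'},\qquad\theta_{k-l}\|x\|_k\le\|x\|_l\quad(k,l\ge0). \tag{9}$$

For each $K$ there are arbitrarily large $D$ with $\theta_{D-K}\le2\theta_D$. Otherwise $\theta$ would decay exponentially, contrary to (G). So we can fix an infinite set $\mathcal D$ such that, for each $K$, this inequality holds for all but finitely many $D\in\mathcal D$.

**Lemma 7.** *Let $0\le k_1\le\dots\le k_N$, $L\ge0$ and $0<\eta\le1$, and let $M$ be infinite. There are disjointly supported $v_1,\dots,v_N\ge0$ in $c_{00}(M)$ such that $\|v_t\|_{k_t}\ge1$ and*
$$\Big\|\sum a_tv_t\Big\|_l\le11\max_ta_t\theta_{k_t-l}\qquad(a\in[\eta,1]^N,\ l\le L).$$

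*Proof.* For $D\in\mathcal D$, fix $K(D)>D$ with $\theta_{K(D)-D}\le\eta\theta_D/N$. Call a tuple $D_1<\dots<D_s$ in $\mathcal D$ *sparse* if $D_1>k_N$, $\theta_{D_1}\le\eta/(2N)$, and
$$\theta_{D_u}\le\eta\theta_{D_t}/2,\qquad\theta_{D_u-k_N-K(D_t)}\le2\theta_{D_u}\qquad(t<u).$$
Every sparse tuple, including the empty one, remains sparse when any sufficiently large $D\in\mathcal D$ is appended.

Put $k_0=0$. We prove the following for $s=N,N-1,\dots,0$.

> **Claim.** For each sparse $(D_1,\dots,D_s)$ there is a system $a\mapsto\sum a_tv_t^r$, with disjoint $v_t^r\ge0$ in $c_{00}(M)$, such that
> $$\|v_t^r\|_{m_t}\ge c_t,\qquad w_l(a)\le\max_tC_tc_ta_t\theta_{m_t-l}\quad(a\in[\eta,1]^N,\ l\ge0).$$
> Here $(m_t,c_t,C_t)$ equals $(D_t-k_s,\ 1/\theta_{D_t},\ 5)$ for $t\le s$, and $(k_t-k_s,\ 1,\ 10)$ for $t>s$.

The case $s=0$, together with (3), proves the lemma.

*The case $s=N$.* Put $d_t=D_t-k_N$, and take $v_t=z_{d_t}/\theta_{D_t}$ from Lemma 4. The lower bounds follow from part (i) of that lemma. Fix $a$ and put
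$$B_t=a_t/\theta_{D_t},\qquad b=\sum B_t\delta_{d_t},\qquad\Omega_l=\max_tB_t\theta_{d_t-l}\ge\eta.$$
Sparseness gives $B_t\ge2N$ and $B_{t+1}\ge2B_t$. Hence $b[0,l]\le2\Omega_l$.

Let $V_l$ be the supremum, over finite chains $l=l_0<l_1<\dots<l_n$, of
$$\sum_{i=1}^n\pi_i\,b(l_{i-1},l_i],\qquad\pi_i=\theta_{l_1-l_0}\cdots\theta_{l_i-l_{i-1}}.$$
Prepending a step to a chain shows that $V$ is a majorant for $b$. By Lemma 4(ii), it suffices to prove $V_l\le3\Omega_l$.

Fix a chain. For each $t$ with $l<d_t\le l_n$, let $l_i$ be the first chain point that is at least $d_t$, and put $\ell(t)=l_i$ and $\pi(t)=\pi_i$. The sum above is $\sum\pi(t)B_t$. By (9), $\pi(t)\le\theta_{\ell(t)-l}$, so each term is at most $\Omega_l$.

If $\ell(t)\ge K(D_t)$, then $\pi(t)B_t\le\eta/N$. Let $t$ be the first index with $\ell(t)<K(D_t)$, if there is one. For $u>t$,
$$\pi(u)\le\pi(t)\theta_{d_u-K(D_t)}\le2\pi(t)\theta_{D_u}.$$
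So the terms with $u>t$ total at most $2N\pi(t)\le\pi(t)B_t$. The whole sum is at most $\eta+2\Omega_l\le3\Omega_l$.

*From $s$ to $s-1$.* Fix $D_1,\dots,D_{s-1}$ and let $D_s\to\infty$ in $\mathcal D$. In each of the resulting systems, (9) gives
$$\|v_s^r\|\ge\theta_{D_s-k_s}/\theta_{D_s}\ge1.$$
For each fixed $l$, the $s$th term of the maximum is eventually at most $10a_s$.

From the $n$th of these systems, choose one member that lies beyond the previous choices and satisfies (3) for $k,l\le n$ and $\epsilon=1/n$. The chosen maps are uniformly bounded, by the estimate at $a=(1,\dots,1)$ and unconditionality. They form a system with the same triples, except that the $s$th becomes $(0,1,10)$.

Now apply Lemma 3 exactly $k_s-k_{s-1}$ times. Each application increases every $m_t$ by one; at level $l=0$ this follows from (5). This proves the claim for $s-1$. ∎

**Lemma 8.** *Let $I$ be a finite interval, $L\ge0$, and $M$ infinite. There is a linear map $T:\mathbb R^I\to c_{00}(M)$ with*
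$$\tfrac12\big\||z|^p\big\|_l\le\big\||Tz|^p\big\|_l\le11\big\||z|^p\big\|_l\qquad(l\le L).$$

*Proof.* Each $\||z|^p\|_k^{1/p}$ is a norm on $\mathbb R^I$. So there are linear functionals $f_1,\dots,f_N$ and labels $k_1\le\dots\le k_N\le L$ with
$$\tfrac12\||z|^p\|_k\le\max_{t:\,k_t=k}|f_t(z)|^p\le\||z|^p\|_k\qquad(k\le L).$$
Apply Lemma 7 with $\eta=\kappa^{-L}$, and put $Tz=\sum f_t(z)v_t^{1/p}$. The lower bound follows from $\|v_t\|_{k_t}\ge1$.

For the upper bound, put $x=|z|^p$ and normalize so that $\|x\|_L=1$. Then $a_t=\|x\|_{k_t}$ lies in $[\eta,1]$, and $|Tz|^p\le\sum a_tv_t$. By (9), $a_t\theta_{k_t-l}\le\|x\|_l$. ∎

### Gluing

Fix an infinite set $M$, and put $q_{-1}=q_0=1$. We choose increasing integers $m_n$ and $q_n$, $n\ge1$, in the order $m_1,m_2,q_1,m_3,q_2,\dots$. With $L_n=\lambda(q_{n-2})$, we require
$$m_n>3q_{n-2},\qquad m_n\ge(L_n+2)^2.$$
The second condition is needed only in Section 6.

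After choosing $m_1$, remove $m_1-1$ points from $M$, and send the $e_i$ with $i<m_1$ to the corresponding unit vectors. Once $I_n=[m_n,m_{n+1})$ is known, let $T_n$ be given by Lemma 8 for $I_n$, $L_n$ and $M\cap(3q_{n-1},\infty)$. Then choose $q_n$ beyond $I_n$ and beyond the support of the range of $T_n$.

Both $I_n$ and the support of the range of $T_n$ lie in $(3q_{n-2},q_n]$. So Lemma 2 applies separately to the even and to the odd indices. Apply it in both directions to the vectors $|I_nz|^p$ and $|T_nI_nz|^p$, with the constants of Lemma 8. Since the ranges of the $T_n$ are disjointly supported, these maps together define an isomorphic embedding of $Z$ into $Z_M$.

Theorem A now follows from (7), (8) and Lemma 6. ∎

## 6. Proof of Theorem B

We first show that a single tree of partitions computes finitely many Schreier norms at once, up to a constant.

**Lemma 9.** *Let $a$ be supported in $I=[m,N]$, where $m\ge(L+2)^2$. There is a nondecreasing sequence $(\tau_l)_{l\ge0}$ such that:*

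*(i) $\|a\|_l\le\tau_l\le\kappa\|a\|_l$ for $l\le L$, and $\tau_l=|a|_1$ for $l\ge2N$;*

*(ii) $\sum_d\gamma_j(d)\tau_{l+d}\le\tau_l$ for all $j,l$;*

*(iii) $\theta_{k-l}\tau_k\le\tau_l$ for all $k,l\ge0$.*

*Proof.* We need the following fact (compare [ADKM]): a union of $K$ members of $\mathcal S_l$ is a union of at most $K$ *successive* members of $\mathcal S_l$.

This is clear for $l=0$. Assume it for $l$, and let $F_1,\dots,F_K\in\mathcal S_{l+1}$ have minima $k_1\le\dots\le k_K$. Split their union $F$ greedily, from left to right, into maximal segments belonging to $\mathcal S_l$. By heredity, the greedy splitting is optimal on every initial segment of $F$.

The set $F\cap[1,k_{i+1})$ lies in $F_1\cup\dots\cup F_i$. By the induction hypothesis, it is covered by the first $k_1+\dots+k_i$ segments. Likewise, $F$ is covered by the first $k_1+\dots+k_K$ segments. Group the segments consecutively, in groups of sizes $k_1,\dots,k_K$. The $i$th group lies in $[k_i,\infty)$, so its union belongs to $\mathcal S_{l+1}$. This proves the fact.

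For $l\le L$, let $F_l\in\mathcal S_l$ be the set of minima of an admissible family of subintervals of $I$ attaining $\|a\|_l$. Put $G_l=\{m\}\cup F_0\cup\dots\cup F_l$.

We construct sets $C_L\supset\dots\supset C_0$ such that $C_l\supset G_l$ and $C_l$ is a union of at most $(L+2)(L-l+1)$ members of $\mathcal S_l$. Put $C_L=G_L$. Suppose that $C_l$ is a union of $K$ members of $\mathcal S_l$. By the fact, it splits into successive $\mathcal S_1$-sets whose minima form a union of at most $K$ members of $\mathcal S_{l-1}$. Let $C_{l-1}$ consist of these minima together with $G_{l-1}$.

For $l\ge L$, obtain $C_{l+1}$ from $C_l$ by adding one more point of $I$, as long as one remains. Let $\mathcal P_l$ be the partition of $I$ into intervals whose left endpoints are the points of $C_l$.

Then $|\mathcal P_0|\le m$, and each $E\in\mathcal P_l$ splits into at most $\min E$ members of $\mathcal P_{l+1}$. For $l<L$ this holds because $E\cap C_{l+1}$ contains $\min E$ and lies in one of the $\mathcal S_1$-sets above. Induction on $d\ge1$ gives
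$$\sum_{E'\in\mathcal P_{l+d},\ E'\subset E}\|E'a\|\le\|Ea\|_{\min E,\,d-1}\le\|Ea\|_d\qquad(E\in\mathcal P_l). \tag{10}$$

Put $\tau_l=\sum_{E\in\mathcal P_l}\|Ea\|$. This sequence is nondecreasing, and (ii) follows from (10) and the norm equation.

For $l\le L$, the inclusion $F_l\subset C_l$ gives $\tau_l\ge\|a\|_l$, and (10) gives $\tau_l\le\|a\|_{m,l}\le\kappa\|a\|_l$. For $l\ge2N$, the partition consists of singletons. This proves (i).

Statement (iii) is clear for $l\ge k$. For $l<k$ it follows from (ii) and (5) by downward induction on $l$. ∎

### The space

Enumerate all pairs $(N,H)$, where $N\ge1$ and $H$ is a nonempty finite subset of $(\mathbb Q\cap[0,1])^N\times\{0,\dots,N\}$. Start with $\gamma_1=\frac12\delta_1$, and treat one pair at each stage.

At the stage for $(N,H)$, let $\Sigma$ be the sum of all numbers $B_i$ chosen at earlier stages, and let $D_0$ be the largest $D_i$ chosen earlier. Initially $\Sigma=0$ and $D_0=1$. Choose integers $B_i,D_i$, $1\le i\le N$, with
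$$B_1\ge5N^2(1+\Sigma),\qquad B_i\ge N\sum_{u<i}B_u,\qquad D_i\ge2B_i(D_{i-1}+2N).$$
Add to the list $(\gamma_j)$ the sequences
$$\gamma_{f,k}=\sum_{i=1}^N\frac{f_i}{B_i}\,\delta_{D_i-k},\qquad(f,k)\in H.$$

These have $\ell_1$ norm at most $1/(5(1+\Sigma))$. At infinitely many stages $H$ contains $((1,\dots,1),0)$, and $B_1^{-1/D_1}\to1$ along the stages. So (G) holds, with $\rho=\frac12$ and $\kappa=2$. Let $X$ be the resulting space.

Fix a stage and $i\le N$. Every $\gamma_j$ has mass at most $2/B_i$ beyond $D_{i-1}$. Indeed, the earlier sequences have no mass there, the current ones have at most $\sum_{u\ge i}1/B_u$, and the later ones have total mass at most $1/\sum_uB_u$.

Split the sum in (5) at $d=D_{i-1}$. Induction on $m$, using $\rho=\frac12$, gives $\theta_m\le2^{-m/D_{i-1}}+4/B_i$. Consequently
$$B_i\theta_{D_i-m}\le5\qquad(m\le D_{i-1}+2N). \tag{11}$$

**Lemma 10.** *Let $I=[m,N]$ with $m\ge(L+2)^2$, and let $M$ be infinite. There are numbers $B_i>0$ and probability vectors $\pi_i$ with disjoint finite supports $A_i\subset M$, $i\in I$, such that the maps*
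$$Ta=\sum_{i\in I}a_iB_i\pi_i,\qquad Rx=\sum_{i\in I}B_i^{-1}\Big(\sum_{n\in A_i}x(n)\Big)e_i$$
*satisfy $\|Ta\|_l\le11\|a\|_l$ and $\|Rx\|_l\le2\|x\|_l$ for all $l\le L$, $a\in\mathbb R^I$ and $x\in c_{00}$.*

*Proof.* Choose a finite set $H$ of rational pairs $(f,k)$ with $k\le L$ such that
$$\tfrac12\|a\|_k\le\max_{f:\,(f,k)\in H}\langle f,|a|\rangle\le\|a\|_k\qquad(a\in\mathbb R^N,\ k\le L).$$
Use the numbers $B_i,D_i$ of the stage for $(N,H)$. Put $\pi_i=z_{D_i}$, taken from a sufficiently late member of the system of Lemma 4 with $h=D_N$.

For $(f,l)\in H$, Lemma 4(i) gives
$$\langle f,|Rx|\rangle\le\sum_d\gamma_{f,l}(d)|z^*_{l+d}(x)|\le\|x\|_l.$$
This proves the bound for $R$.

For $T$, it suffices to consider $a\ge0$ with $|a|_\infty=1$. Take $\tau$ from Lemma 9, so that $1\le\tau_l\le N$. Put $b=\sum a_iB_i\delta_{D_i}$ and
$$V_l=5\tau_l\quad(l<2N),\qquad V_l=\sum_{i:\,D_i>l}a_iB_i\theta_{D_i-l}\quad(l\ge2N).$$
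We claim that $V$ is a majorant for $b$. For $l\ge2N$, inequality (4) follows from (5).

Let $l<2N$, and put $W_n=b[0,n]+V_n$. Since $b[0,l]=0$, we must show that $\sum_d\gamma_j(d)W_{l+d}\le5\tau_l$. Note that
$$W_n=\sum_ia_iB_i\theta_{D_i-n}\qquad(n\ge2N).$$
There are three cases.

*$\gamma_j$ precedes the current stage.* By (11) and Lemma 9(i), $W_n\le5\tau_n$ for $n\le D_0+2N$. Now use Lemma 9(ii).

*$\gamma_j$ belongs to a later stage.* Since $W_n\le\sum_{i\le N}B_i$ for all $n$, the sum is at most $1$.

*$\gamma_j=\gamma_{f,k}$ belongs to the current stage.* The sum equals
$$\sum_{u,i}\frac{f_u}{B_u}\,a_iB_i\,\theta_{D_i-D_u+k-l}.$$
The terms with $i=u$ total $\langle f,a\rangle\theta_{k-l}\le\tau_k\theta_{k-l}\le\tau_l$, by Lemma 9(iii). The terms with $i<u$ total at most $1$, by the growth of the $B_u$. The terms with $i>u$ total at most $5N^2/B_1\le1$, by (11). So the sum is at most $3\tau_l$.

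This proves the claim. By Lemma 4(ii), $w_l(b)\le5\tau_l\le10\|a\|_l$ for $l\le L$. By (3), a sufficiently late member of the system gives the bound for $T$, for all $a$ at once. ∎

### Completion of the proof

Repeat the gluing of Section 5, using Lemma 10 in place of Lemma 8. We obtain numbers $B_i>0$ and probability vectors $\pi_i$ with disjoint supports $A_i\subset M$, for all $i\in\mathbb N$. For $i<m_1$, take $B_i=1$ and let $\pi_i$ be one of the reserved unit vectors.

Define $T$ and $R$ by the formulas of Lemma 10, now summing over all $i$. Let $x_n$ denote the restriction of $x$ to $\bigcup_{i\in I_n}A_i$. Apply Lemma 2, separately for even and odd $n$, to the pairs $I_na,\ TI_na$ and to the pairs $x_n,\ Rx_n$. It shows that $T$ and $R$ are bounded on $X$.

Now let $1\le p<\infty$, choose $0<\alpha<\min(\varepsilon,1/p)$, and form $Z$. Define
$$\tilde Te_i=B_i^\alpha\pi_i^{1/p},\qquad(\tilde Rz)(i)=B_i^{-\alpha}\sum_{n\in A_i}\pi_i(n)^{1-1/p}z(n).$$
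Then $\tilde R\tilde T=\mathrm{Id}$. If $|z|\le x^\alpha v^\beta$, then disjointness and Hölder's inequality give
$$|\tilde Tz|\le(Tx)^\alpha\Big(\sum v(i)\pi_i\Big)^\beta,\qquad|\tilde Rz|\le(Rx)^\alpha\Big(\sum|A_iv|_1e_i\Big)^\beta.$$
So $\tilde T:Z\to Z_M$ and $\tilde R:Z_M\to Z$ are bounded.

By (8), $Z$ is complementably minimal. By Lemma 6, it is reflexive and contains no $\ell_r$ and no $c_0$. The first set of estimates in Theorem B follows from (7), with $\kappa=2$.

The inequality $\|Az\|_Z^{1/\beta}\le\|x\|^{\alpha/\beta}|Av|_1$ shows that $Z$ has a lower $1/\beta$-estimate. It also has an upper $p$-estimate. A Banach lattice with an upper $p$-estimate for some $p>1$ and a lower $q$-estimate for some $q<\infty$ is superreflexive [LT, §1.f]. So $Z$ is superreflexive when $p>1$.

Finally, consider $Z^*$. It has the basis $(e_i^*)$, and by (7) it satisfies the second set of estimates, with exponent $p'\in(1,\infty]$.

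Given a block subspace $Y$ of $Z^*$, take $M,J,Q$ from Lemma 5, and take $\tilde T,\tilde R$ for this $M$. The operator $Q^*\tilde R^*$ maps $Z^*$ into $Y$ and has the left inverse $\tilde T^*J^*$. By perturbation, $Z^*$ is complementably minimal.

Being reflexive, $Z^*$ contains neither $c_0$ nor $\ell_1$. If it contained $\ell_r$ with $1<r<\infty$, it would be isomorphic to a complemented subspace of $\ell_r$. Then $Z$ would embed into $\ell_{r'}$ and hence contain $\ell_{r'}$, a contradiction. This proves Theorem B. ∎
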